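\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\sect}{\refstepcounter{section}\subsection*{\thesection}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\bk}{{\bar k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\pN}{\mathfrak{p}_N}
\newcommand{\glN}{\mathfrak{gl}_{N|N}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}'}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{^{\mathrm{tw}}}
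\newcommand{\JC}{\mathcal{J}}
\newcommand{\Ue}{\mathrm{U}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Yt}{\widetilde{\mathrm{Y}}}
\newcommand{\XpN}{\mathrm{X}(\pN)}
\newcommand{\YpN}{\mathrm{Y}(\pN)}
\newcommand{\YtN}{\widetilde{\mathrm{Y}}(\pN)}
\newcommand{\YN}{\mathrm{Y}(\mathfrak{gl}_N)}

\title{Extended Yangian of the periplectic Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the extended Yangian of the periplectic Lie superalgebra we prove a
Poincar\'e--Birkhoff--Witt theorem and a quantum Liouville formula, and
we find free generators of the centre. The formula shows that the
published theorems on the basis and the centre of the periplectic
Yangian hold for a larger quotient of the extended Yangian, but fail for
the Yangian itself, whose centre is trivial. For all three algebras we
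classify the irreducible finite-dimensional representations.
\end{abstract}

\noindent{\bf Keywords} Hopf algebra, Lie superalgebra, quantum Berezinian, Yangian

\smallskip
\noindent{\bf Subject Classifications} 16T20, 17B10, 17B37

%==============================================================================
\sect\label{s1}

Let $\pN$ be the periplectic Lie superalgebra over $\CC$. It consists of
the elements of $\glN$ fixed by an involutive automorphism $\omega$.
The same automorphism determines the twisted current Lie superalgebra
$\g$ of all $x(t)\in\glN[t]$ such that $\omega(x(t))=x(-t)$.

In order to deform the enveloping algebra $\Ue(\g)$, Nazarov \cite{N2}
found a rational solution of the Yang--Baxter equation with the symmetry
of $\pN$. This solution gives a Hopf algebra $\XpN$, the
\emph{extended Yangian}, together with a series $Z(u)$ whose
coefficients are central in $\XpN$. The \emph{Yangian} $\YpN$ is the
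quotient of $\XpN$ by the relation $Z(u)=1$.

The closest earlier work is the article \cite{N4}, which has two main
results. The first, \cite[Theorem 2]{N4}, asserts that the graded algebra
associated with a natural filtration on $\YpN$ is $\Ue(\g)$. A proof by the
Diamond Lemma is sketched there. The second, \cite[Theorem 3]{N4}, says
that the coefficients of another series $B(u)$, the \emph{quantum Berezinian},
are central in $\XpN$. From these two it is deduced in
\cite[Corollary 4]{N4} that the coefficients of $B(u)$ at
$u^{-2},u^{-4},\ldots$ freely generate the centre of $\YpN$.
Neither a basis nor the centre of $\XpN$ is determined in \cite{N4}.

We determine both. A basis of $\XpN$ is given by Theorem \ref{T1} and
Corollary \ref{C1}. Theorem \ref{T2} strengthens \cite[Theorem 3]{N4}
to the identity
\[
B(u+1)\,Z(-u)=B(u)\,Z(u+N),
\]
which expresses $B(u)$ through $Z(u)$. This is a periplectic counterpart
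of the quantum Liouville formula of \cite{N1}, see also \cite{MNO}.
By Theorem \ref{T3} the coefficients of $Z(u)$ at $u^{-2},u^{-3},\ldots$
freely generate the whole centre of $\XpN$.

The identity forces $B(u)=1$ in $\YpN$. Therefore Theorem 2 and
Corollaries 3 and 4 of \cite{N4} are \emph{not correct as stated}.
Section \ref{s12} confirms this for $N=1$ by a short calculation which
uses none of our theorems. We show that the three statements become
true when $Z(u)=1$ is replaced by the weaker relation $Z(u)Z(-u)=1$.
The resulting Hopf algebra will be denoted by $\YtN$.
As for $\YpN$, by Theorem \ref{T4} it deforms the enveloping algebra of the
quotient of $\g$ by its centre, and the centre of $\YpN$ is $\CC$.

Theorem \ref{T1} is proved by the method which Nazarov used in \cite{N3}
for the queer Yangian. It is observed in \cite[Section 11]{N4} that this
method is unavailable for $\YpN$, because the vector representation with
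a non-zero spectral parameter cannot be normalized so as to descend
to $\YpN$. It can be normalized so as to descend to $\YtN$.

We then solve the problem, raised in \cite[Section 1]{N4}, of describing
the irreducible finite-dimensional representations. For $\XpN$ and $\YtN$
they are classified by Theorem \ref{T5} and Corollary \ref{C2}. Up to
simple twists, the parameters are $N-1$ Drinfeld polynomials and a
rational function $f(u)$ with $f(u)=f(-N-u)$ and $f(\infty)=1$.
For $\YpN$ only the polynomials remain, and their roots have to satisfy
a congruence modulo $N$, see Theorem~\ref{T6}. The Yangian of
$\mathfrak{gl}_{M|N}$ was treated by Zhang \cite{Z}, whose answer also
involves a rational function. For the orthosymplectic Yangians see
\cite{HL,M2} and the references therein.

%==============================================================================
\sect\label{s2}

All algebras and modules will be complex and $\ZZ_2$-graded, and tensor
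products obey the usual sign rule. Square brackets denote the
supercommutator. Centres and centralizers are taken relative to it.
A \emph{series} is a formal power series in $u^{-1}$. We call it
\emph{normalized} if its constant term is $1$, and \emph{rational} if it is
the expansion of a rational function at $u=\infty$.

Fix $N\ge1$. Unless stated otherwise, the indices $i,j,k,l$ take the values
$\pm1,\ldots,\pm N$. Let $V=\CC^{N|N}$ have a basis of vectors $e_i$ of
parity $\bi$, where $\bi=0$ for $i>0$ and $\bi=1$ for $i<0$.
Let $E_{ij}\in\End V$ be the matrix units. Let $I$ be the identity matrix and
\[
E=\sum_{i>0}\,(E_{ii}-E_{-i,-i}).
\]
The map
\[
\theta:E_{ij}\mapsto E_{-j,-i}\,(-1)^{\bi\bj+\bj}
\]
is an involutive antiautomorphism of the $\ZZ_2$-graded algebra $\End V$.
In \cite{N4} it is written as $\tau\pi$. We identify $\glN$ with $\End V$
and put $\omega=-\theta$.

For any Lie superalgebra $\fa$ with an involutive automorphism $\omega$ denote
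\[
\fa\tw=\{\,x(t)\in\fa[t]:\omega(x(t))=x(-t)\,\}.
\]
Thus $\g=\glN\tw$. This Lie superalgebra is spanned by the elements
\begin{equation}\label{y}
y_{ij}^{(r)}=-(-1)^{\bj}\,\bigl(E_{ji}+(-1)^r\,\theta(E_{ji})\bigr)\,t^{r-1}
\quad\text{where}\quad r\ge1.
\end{equation}
Let $\JC$ be the set of triples $(i,j,r)$ with $r\ge1$ such that either
$i+j>0$, or $i+j=0$ and $r+\bi$ is even. The elements \eqref{y} with
$(i,j,r)\in\JC$ form a basis of $\g$. Those with $i,j>0$ form a basis of
the even part $\g_{\bar0}$. Note that
\begin{equation}\label{trace}
\sum_{i>0}y_{ii}^{(r)}=
\begin{cases}
-E\,t^{r-1}&\text{if $r$ is odd},\\
-I\,t^{r-1}&\text{if $r$ is even}.
\end{cases}
\end{equation}

%==============================================================================
\sect\label{s3}

Here we list the facts that we take from \cite{N4}. They are all in
Sections 5 to 9 of that article, and do not depend on its Theorem 2. Put
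\[
P=\sum_{i,j}E_{ij}\ot E_{ji}\,(-1)^{\bj},
\qquad
Q=(\id\ot\theta)(P)=\sum_{i,j}E_{ij}\ot E_{-i,-j}\,(-1)^{\bi\bj+\bi+\bj}.
\]
So $P$ is the signed permutation of the factors of $V\ot V$.
By \cite[Theorem 1]{N4} the function
\[
R(u,v)=1-\frac{P}{u-v}+\frac{Q}{u+v}
\]
satisfies
$R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v)$. Also
\begin{equation}\label{rr}
(\theta\ot\id)(R(u,v))=R(u,-v),
\qquad
R(u,v)\,R(-u,-v)=1-(u-v)^{-2}.
\end{equation}

The algebra $\XpN$ has generators $T_{ij}^{(r)}$ of parity $\bi+\bj$, where
$r\ge1$. Put $T_{ij}^{(0)}=\delta_{ij}$ and
\[
T_{ij}(u)=\sum_{r\ge0}T_{ij}^{(r)}u^{-r},
\qquad
T(u)=\sum_{i,j}E_{ij}\ot T_{ij}(u)=\sum_{r\ge0}T^{(r)}u^{-r}.
\]
The defining relations are obtained by clearing the denominator $u^2-v^2$ in
\begin{equation}\label{rtt}
R(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u,v).
\end{equation}
The subscripts refer to the copies of $\End V$ in $(\End V)^{\ot2}\ot\XpN$.
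The algebra $\XpN$ is a Hopf algebra with the counit
$T_{ij}(u)\mapsto\delta_{ij}$ and the comultiplication
\begin{equation}\label{delta}
\Delta:T_{ij}(u)\mapsto\sum_k T_{ik}(u)\ot T_{kj}(u)\,(-1)^{(\bi+\bk)(\bj+\bk)}.
\end{equation}

There is a normalized series $Z(u)=1+Z^{(1)}u^{-1}+Z^{(2)}u^{-2}+\ldots$
such that
\begin{equation}\label{z}
(\theta\ot\id)(T(u))\;T(-u)=I\ot Z(u).
\end{equation}
In terms of the entries,
\begin{equation}\label{zij}
\sum_k T_{-k,-i}(u)\,T_{kj}(-u)\,(-1)^{\bj\bk+\bj}=\delta_{ij}\,Z(u).
\end{equation}
By \cite[Propositions 3 and 7]{N4} the elements $Z^{(r)}$ are even and central,
and the series $Z(u)$ is group-like: $\Delta(Z(u))=Z(u)\ot Z(u)$.

We will treat the spectral parameter $t$ as a variable. By the Yang--Baxter
equation the assignment $T(u)\mapsto R(u,t)$ defines a homomorphism
$\rho:\XpN\to(\End V)[t]$. The definition of $R(u,t)$ and the relations
\eqref{rr},\,\eqref{z} give
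\begin{equation}\label{rho}
\rho\bigl(T_{ij}^{(r)}\bigr)=y_{ij}^{(r)},
\qquad
\rho(Z(u))=1-(u+t)^{-2}.
\end{equation}

%==============================================================================
\sect\label{s4}

Put $\Omega_m=P+(-1)^mQ$. Expanding in powers of $v^{-1}$ we get
$R(u,v)=1+\sum_{m\ge0}\Omega_m\,u^mv^{-m-1}$. Taking the coefficients at
$v^{-s}$ in \eqref{rtt} now gives
\begin{equation}\label{comm}
\bigl[\,T_1(u),T_2^{(s)}\bigr]=\sum_{m=0}^{s-1}u^m\Bigl(
T_2^{(s-m-1)}\,T_1(u)\,\Omega_m-\Omega_m\,T_1(u)\,T_2^{(s-m-1)}\Bigr).
\end{equation}
Hence for $r,s\ge1$ the supercommutator $[\,T_{ij}^{(r)},T_{kl}^{(s)}]$ is
a linear combination of products
\begin{equation}\label{shape}
T_{ab}^{(r+m)}\,T_{cd}^{(s-m-1)}
\quad\text{and}\quad
T_{cd}^{(s-m-1)}\,T_{ab}^{(r+m)}
\quad\text{where}\quad 0\le m\le s-1.
\end{equation}

Let $H=T_{11}^{(1)}+\ldots+T_{NN}^{(1)}$. Set $s=1$ in \eqref{comm} and add up
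the coefficients at $E_{11},\ldots,E_{NN}$ in the second tensor factor.
We get $[\,T(u),I\ot H\,]=[\,T(u),E\ot1\,]$, that is
\[
[\,H,T_{ij}(u)\,]=2\,(\bj-\bi)\,T_{ij}(u).
\]
Here $\bj-\bi$ is regarded as an integer. So $\XpN$ is the direct sum over
$m\in\ZZ$ of the eigenspaces $\X_m$ of $\operatorname{ad}H$ with
eigenvalues $2m$. We call $m$ the \emph{height}. The elements of $\X_m$ have
the parity of $m$. This grading was used for $\YpN$ in \cite[Section 26]{N4}.

The projector onto the span of the vectors $e_i\ot e_j$ with $i,j>0$ commutes
with $P$, and its products with $Q$ vanish. So the series $T_{ij}(u)$ with
$i,j>0$ satisfy \eqref{rtt} with $Q$ omitted and all indices positive.
These are the defining relations of the Yangian $\YN$. Thus we have
a homomorphism $\YN\to\XpN$, and we will use the same letters for the
generators of both algebras. Consider the quantum determinant
\begin{equation}\label{A}
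A(u)=\sum_{w\in\mathfrak{S}_N}\operatorname{sgn}(w)\,
T_{w(1),1}(u+N-1)\,T_{w(2),2}(u+N-2)\ldots T_{w(N),N}(u).
\end{equation}
By \cite[Sections 1 and 2]{MNO} the algebra $\YN$ is spanned by ordered
monomials in its generators, the coefficients $A^{(r)}$ of $A(u)$ are central
in $\YN$, and $A(u)$ is group-like for the comultiplication of $\YN$. The latter
is given by \eqref{delta} with $k>0$ only. Following \cite[Section 15]{N4} put
\[
B(u)=A(u)\,A(1-N-u)=1+B^{(1)}u^{-1}+B^{(2)}u^{-2}+\ldots\,.
\]

Let $c(u)$ be a normalized series whose coefficients are even and central.
Then $c(u)T(u)$ satisfies \eqref{rtt} as well. Put $\gamma(u)=c(u)c(-u)$.
Replacing $T(u)$ by $c(u)T(u)$ has the effect
\begin{equation}\label{scale}
Z(u)\mapsto\gamma(u)\,Z(u),
\qquad
B(u)\mapsto\gamma(u)\,\gamma(u+1)\ldots\gamma(u+N-1)\,B(u).
\end{equation}
If $c(u)$ has complex coefficients, this replacement is an automorphism
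of $\XpN$. The pullback of a module through it will be called the
\emph{twist} of the module by $c(u)$.

%==============================================================================
\sect\label{s5}

Define $\YtN$ as the quotient of $\XpN$ by the relation
\begin{equation}\label{zz}
Z(u)\,Z(-u)=1.
\end{equation}
It is a Hopf algebra, since $Z(u)$ is group-like. We have surjections
$\XpN\to\YtN\to\YpN$, and we keep the same notation for elements and
their images.

Filter $\XpN$ and each of its quotients by giving $T_{ij}^{(r)}$ the degree
$r-1$. As in \cite{N4}, the associated graded algebra is denoted by $\gr$.
The \emph{symbol} of a non-zero element of degree $d$ is its class in the
degree $d$ component of the graded algebra.

Call a series $x(u)$ over a filtered algebra \emph{admissible} if its constant
term is a scalar, and for each $r\ge1$ its coefficient at $u^{-r}$ has degree
at most $r-1$. Let $\sigma_r(x)$ be the class of that coefficient in the
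degree $r-1$ component. The following rules are immediate.
If $x(u)$ and $x'(u)$ are admissible with constant terms $a$ and $a'$,
then their product is admissible and
$\sigma_r(xx')=a'\sigma_r(x)+a\,\sigma_r(x')$. A shift of $u$ by a constant
does not change $\sigma_r$, while $u\mapsto-u$ multiplies it by $(-1)^r$.
If $x(u)$ is admissible and normalized, then $\log x(u)$ and $x(u)^b$ for
$b\in\CC$ are admissible, with $\sigma_r(\log x)=\sigma_r(x)$ and
$\sigma_r(x^b)=b\,\sigma_r(x)$.

Introduce the normalized series with coefficients in $\XpN$
\[
K(u)=\bigl(Z(u)\,Z(-u)\bigr)^{1/4}.
\]
It is central, group-like and admissible, and $K(-u)=K(u)$. Let $\Lambda$ be
the polynomial algebra in even variables $k^{(2)},k^{(4)},\ldots$ where
$k^{(r)}$ has degree $r-1$. Make $\Lambda$ a Hopf algebra by declaring the
series $k(u)=1+k^{(2)}u^{-2}+k^{(4)}u^{-4}+\ldots$ group-like. The next
statement is modelled on the decomposition of the extended Yangians
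in \cite{AMR}.

\begin{proposition}\label{P1}
The assignment $T(u)\mapsto k(u)\,T(u)$ defines an isomorphism of filtered
Hopf algebras $\XpN\to\YtN\ot\Lambda$. It maps $Z(u)\mapsto k(u)^2Z(u)$ and
$K(u)\mapsto k(u)$.
\end{proposition}

\begin{proof}
The assignment respects \eqref{rtt} and \eqref{delta}. The images of $Z(u)$
and $K(u)$ are found from \eqref{scale} and \eqref{zz}. By \eqref{scale} the
solution $K(u)^{-1}T(u)$ of \eqref{rtt} has $K(u)^{-2}Z(u)$ in place of $Z(u)$,
and this series obeys \eqref{zz}. Hence
\begin{equation}\label{inverse}
T(u)\mapsto K(u)^{-1}\,T(u),
\qquad
k(u)\mapsto K(u)
\end{equation}
defines a homomorphism $\YtN\ot\Lambda\to\XpN$. The two homomorphisms are
inverse to each other. Both preserve the filtrations, because all the series
involved are admissible.
\end{proof}

%==============================================================================
\sect\label{s6}

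We need two lemmas on enveloping algebras. For a Lie superalgebra $\fm$ we
use the Poincar\'e--Birkhoff--Witt theorem, and the fact that
supersymmetrization is an isomorphism of $\fm$-modules from the
supersymmetric algebra $\mathrm{S}(\fm)$ to $\Ue(\fm)$,
see \cite[Chapter 6]{Mu}. For any Hopf algebra let $\Delta_n$ be the iterated
comultiplication with values in its $n$-th tensor power. Here $\Delta_0$ is
the counit $\varepsilon$. The first lemma is a general form of the separation
property established in the proof of \cite[Proposition 2.2]{N3}.

\begin{lemma}\label{L1}
Let $\pi$ be a homomorphism from $\Ue(\fm)$ to a unital algebra, injective
on $\fm$. Then the kernels of the homomorphisms $\pi_n=\pi^{\ot n}\Delta_n$
for $n\ge0$ have zero intersection.
\end{lemma}

\begin{proof}
Suppose that $x\ne0$ lies in all the kernels. Let $n$ be the degree of $x$ for
the standard filtration of $\Ue(\fm)$. Then $n\ge1$ because $\pi_0(x)=0$.
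Consider the linear map $\pi'=\pi-\varepsilon\cdot1$. The element
$(\pi')^{\ot n}\Delta_n(x)$ is an alternating sum of the elements $\pi_m(x)$
with $m\le n$, with units inserted as the remaining tensor factors. So it is zero.

For homogeneous $x_1,\ldots,x_m\in\fm$ the element $\Delta_n(x_1\ldots x_m)$
is a signed sum over all ways to distribute the factors among $n$ places.
Since $\pi'(1)=0$, the map $(\pi')^{\ot n}$ kills each term with an empty
place. The result is zero if $m<n$. If $m=n$, it is the image under
$\pi^{\ot n}$ of the sum of all signed permutations of $x_1\ot\ldots\ot x_n$.
As $\pi^{\ot n}$ is injective on $\fm^{\ot n}$, the class of $x$ in
$\mathrm{S}^n(\fm)$ vanishes. This contradicts the choice of $n$.
\end{proof}

The second lemma extends to centralizers the argument of
\cite[Proposition 2.12]{MNO} and \cite[Proposition 3.6]{N3}.

\begin{lemma}\label{L2}
Let $\fa$ be a finite-dimensional Lie superalgebra with an involutive
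automorphism $\omega$. Let $\fb$ be an $\omega$-stable subalgebra and let $\fc$
be its centralizer in $\fa$. Then the centralizer of $\fb\tw$ in
$\Ue(\fa\tw)$ equals $\Ue(\fc\tw)$.
\end{lemma}

\begin{proof}
It is enough to show that any $\fb\tw$-invariant $x\in\mathrm{S}(\fa\tw)$ lies in
$\mathrm{S}(\fc\tw)$. Choose a basis of $\fa$ which consists of homogeneous
eigenvectors $a_p$ of $\omega$ and contains a basis of $\fc$. Then $x$ is a
polynomial in those $a_pt^r$ which belong to $\fa\tw$. Suppose that only
$r\le d$ occur in $x$. Let $\partial_{pr}$ be the left derivative in $a_pt^r$.
For a homogeneous eigenvector $b\in\fb$ of $\omega$ choose $s>d$ such that
$b\,t^s\in\fb\tw$. The invariance of $x$ gives
\[
\sum_{p,r}\,\bigl([\,b,a_p]\,t^{r+s}\bigr)\,\partial_{pr}x=0.
\]
No variable of degree greater than $d$ in $t$ occurs in $\partial_{pr}x$.
Hence for each $r$ we have $\sum_p[\,b,a_p]\ot\partial_{pr}x=0$ in
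$\fa\ot\mathrm{S}(\fa\tw)$. Such elements $b$ span $\fb$, so
$\sum_pa_p\ot\partial_{pr}x$ lies in $\fc\ot\mathrm{S}(\fa\tw)$.
Thus $\partial_{pr}x=0$ whenever $a_p\notin\fc$.
\end{proof}

%==============================================================================
\sect\label{s7}

Put $Y_{ij}^{(r)}=\sigma_r(T_{ij})\in\gr\YtN$. Let $\fk$ be the Abelian Lie
algebra with the basis $k^{(2)},k^{(4)},\ldots$ so that $\gr\Lambda=\Ue(\fk)$.
For odd $r$ put $k^{(r)}=0$.

\begin{theorem}\label{T1}
The assignment $y_{ij}^{(r)}\mapsto Y_{ij}^{(r)}$ defines an isomorphism of
Hopf algebras $\Ue(\g)\to\gr\YtN$. The Hopf algebra $\gr\XpN$ is isomorphic
to $\Ue(\g\oplus\fk)$, so that
\[
\sigma_r(T_{ij})\mapsto y_{ij}^{(r)}+\delta_{ij}\,k^{(r)},
\qquad
\sigma_r(Z)\mapsto2\,k^{(r)}.
\]
\end{theorem}

\begin{proof}
Let $\fl\subset\gr\YtN$ be the span of all $Y_{ij}^{(r)}$. The products
\eqref{shape} with $m<s-1$ have degree at most $r+s-3$, and those with $m=s-1$
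are multiples of single generators. So $\fl$ is closed under the supercommutator.

Put $Y^{(r)}=\sum E_{ij}\ot Y_{ij}^{(r)}$. By applying $\sigma_r$ to \eqref{z}
we get
\[
(\theta\ot\id)(Y^{(r)})+(-1)^r\,Y^{(r)}=I\ot\sigma_r(Z).
\]
The map $\theta\ot\id$ multiplies the left hand side by $(-1)^r$ and fixes the
right hand side. So $\sigma_r(Z)=0$ for odd $r$. For even $r$ we have
$\sigma_r(Z)=0$ in $\gr\YtN$ by \eqref{zz}. Therefore
\[
Y_{-j,-i}^{(r)}=-Y_{ij}^{(r)}\,(-1)^{\bi\bj+\bj+r},
\]
and $\fl$ is spanned by the $Y_{ij}^{(r)}$ with $(i,j,r)\in\JC$.

Put $\kappa(u)=\rho(K(u))$. The composition of \eqref{inverse} with $\rho$
gives a homomorphism
\[
\tilde\rho:\YtN\to(\End V)[t]:\ T(u)\mapsto\kappa(u)^{-1}R(u,t).
\]
Filter $(\End V)[t]$ by the degree in $t$. By \eqref{rho} we have
$\sigma_r(\rho(Z))=0$ and hence $\sigma_r(\kappa)=0$ for all $r$. So
$\tilde\rho(T_{ij}^{(r)})$ equals $y_{ij}^{(r)}$ plus terms of degree less
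than $r-1$. Thus $\tilde\rho$ induces a homomorphism $\gr\YtN\to(\End V)[t]$
mapping $Y_{ij}^{(r)}\mapsto y_{ij}^{(r)}$. It takes our spanning set of $\fl$
to a basis of $\g$, so it restricts to an isomorphism of Lie superalgebras
$\fl\to\g$. The inverse of this isomorphism extends to a surjective homomorphism
$\psi:\Ue(\g)\to\gr\YtN$. By \eqref{delta} all $Y_{ij}^{(r)}$ are primitive,
so $\psi$ is a homomorphism of Hopf algebras.

For $n\ge0$ the homomorphism $\tilde\rho_n=\tilde\rho^{\,\ot n}\Delta_n$ maps
$T_{ij}^{(r)}$ to
\[
\sum_{p=1}^n\,1^{\ot(p-1)}\ot y_{ij}^{(r)}\ot1^{\ot(n-p)}
\]
plus terms of total degree less than $r-1$. Hence it induces a homomorphism
from $\gr\YtN$ to $((\End V)[t])^{\ot n}$. The composition of the latter with
$\psi$ is the map $\pi_n$ of Lemma \ref{L1}, where $\pi$ extends the
inclusion $\g\subset(\End V)[t]$. By that lemma $\psi$ is injective.
The statement on $\XpN$ now follows from Proposition \ref{P1}.
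\end{proof}

From now on we identify $\gr\YtN$ with $\Ue(\g)$. By an \emph{ordered monomial}
in a totally ordered family of homogeneous elements we mean a non-decreasing
product in which no odd element is repeated. The order can be chosen arbitrarily.

\begin{corollary}\label{C1}
The ordered monomials in the elements $T_{ij}^{(r)}$ with $(i,j,r)\in\JC$ form
a basis of $\YtN$. The ordered monomials in these elements and in
$Z^{(2)},Z^{(4)},\ldots$ form a basis of $\XpN$. The homomorphisms from $\YN$
to $\XpN$ and to $\YtN$ are injective.
\end{corollary}

\begin{proof}
By Theorem \ref{T1} the symbols of the monomials form bases of the graded
algebras. The ordered monomials which span $\YN$ are mapped to distinct
basis vectors.
\end{proof}

%==============================================================================
\sect\label{s8}

Regard $\YN$ as a subalgebra of $\YtN$. Let $\Yt_m$ be the image of $\X_m$ in
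$\YtN$. The subspaces
\[
\J=\sum_{m>0}\X_{-m}\,\X_m
\quad\text{and}\quad
\widetilde\J=\sum_{m>0}\Yt_{-m}\,\Yt_m
\]
are two-sided ideals of the algebras $\X_0$ and $\Yt_0$ respectively,
cf.\ \cite[Section 26]{N4}.

Let $W\subset V$ be the span of $e_{-1},\ldots,e_{-N}$. The element $H$ is
primitive and $\tilde\rho(H)=-E$. So $W^{\ot n}$ is the eigenspace of
$\tilde\rho_n(H)$ with the largest eigenvalue. Hence it is preserved by $\Yt_0$
and annihilated by all elements of positive height. By restriction we get
homomorphisms
\[
\eta_n:\Yt_0\to((\End W)[t])^{\ot n}
\quad\text{with}\quad
\eta_n(\widetilde\J)=0.
\]
For $i,j>0$ we have
\begin{equation}\label{eta}
\eta_1(T_{ij}(u))=\kappa(u)^{-1}\Bigl(\delta_{ij}+\frac{E_{-i,-j}}{u+t}\Bigr).
\end{equation}
For such $i$ and $j$, any summand of $\Delta_n(T_{ij}(u))$ with a negative
summation index has a tensor factor of height $1$, and so vanishes on
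$W^{\ot n}$. Therefore on $\YN$ the map $\eta_n$ is the $n$-th tensor power
of $\eta_1$ relative to the comultiplication of $\YN$ itself.

\begin{proposition}\label{P2}
No non-zero element of $\YN$ is annihilated by all $\eta_n$. There is an
isomorphism $\X_0/\J\to\YN\ot\Lambda$ which maps $K(u)\mapsto k(u)$ and
$T_{ij}(u)\mapsto T_{ij}(u)$ for $i,j>0$.
\end{proposition}

\begin{proof}
Let $x\in\YN$ be non-zero and of degree $d$ in $\YtN$. By expanding it in
ordered monomials we see that its symbol $\bar x$ lies in $\Ue(\g_{\bar0})$.
Restriction to $W$ gives a homomorphism
\[
\pi:\Ue(\g_{\bar0})\to(\End W)[t]:\ y_{ij}^{(r)}\mapsto E_{-i,-j}\,(-t)^{r-1},
\]
which is injective on $\g_{\bar0}$. By the proof of Theorem \ref{T1} the
component of $\eta_n(x)$ of total degree $d$ is $\pi_n(\bar x)$.
By Lemma \ref{L1} it is non-zero for some $n$.

In particular $\YN\cap\widetilde\J=0$. Order the generators in
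Corollary \ref{C1} so that their heights do not decrease. Those of height $0$
are the generators of $\YN$. An ordered monomial of height $0$ either
involves only them, or ends with a factor of height $1$ and then lies in
$\widetilde\J$. Hence $\Yt_0=\YN\oplus\widetilde\J$. Now Proposition \ref{P1}
gives an isomorphism $\X_0/\J\to\YN\ot\Lambda$ with $K(u)\mapsto k(u)$ and
$T_{ij}(u)\mapsto k(u)T_{ij}(u)$. Compose it with the $\Lambda$-linear
automorphism $T_{ij}(u)\mapsto k(u)^{-1}T_{ij}(u)$ of $\YN\ot\Lambda$.
\end{proof}

\begin{proposition}\label{P3}
The centralizer of $\YN$ in $\YtN$ is generated by $A^{(1)},A^{(2)},\ldots$\,.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L2} to $\fa=\glN$ and its even part $\fb$. Then
$\fb\tw=\g_{\bar0}$, while $\fc$ is spanned by $I$ and $E$. The elements
\eqref{trace} form a basis of $\fc\tw$. By \eqref{A} they are equal to
$\sigma_r(A)$. So if $x\ne0$ commutes with $\YN$, then the symbol of $x$ is a
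polynomial in the $\sigma_r(A)$. Subtracting from $x$ the same polynomial in
the $A^{(r)}$, we get either zero or an element of the centralizer of
smaller degree. Induction on the degree completes the proof.
\end{proof}

%==============================================================================
\sect\label{s9}

We can now prove the Liouville formula.

\begin{theorem}\label{T2}
In the algebra $\XpN$ we have
\begin{equation}\label{liou}
B(u+1)\,Z(-u)=B(u)\,Z(u+N).
\end{equation}
In particular $Z^{(1)}=0$, and every $B^{(r)}$ is a polynomial in the
coefficients of $Z(u)$.
\end{theorem}

\begin{proof}
The replacement \eqref{scale} multiplies both sides of \eqref{liou} by the same
series $\gamma(u)\ldots\gamma(u+N)$. So by Proposition \ref{P1} it suffices to
prove \eqref{liou} in $\YtN$. There the central elements $Z^{(r)}$ belong to
$\YN$ by Proposition \ref{P3}. Hence by Proposition \ref{P2} it suffices to
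check \eqref{liou} after applying each $\eta_n$.

The series $Z(u)$ is group-like in $\YtN$, and $B(u)$ is group-like in $\YN$.
So for either of them the image under $\eta_n$ is the $n$-th tensor power of
the image under $\eta_1$. This leaves the case $n=1$. By the first sentence
of the proof we may then drop the factor $\kappa(u)^{-1}$ in \eqref{eta},
and take the value of $Z(u)$ from \eqref{rho}.

The vector $e_{-1}$ generates $W$ under the action of $\YN$. It is annihilated
by $T_{ij}(u)$ for $0<i<j$ and is fixed by $T_{ii}(u)$ for $i>1$, while
$T_{11}(u)$ multiplies it by $1+(u+t)^{-1}$. So by \eqref{A} the central
series $A(u)$ and $B(u)$ of $\YN$ act on $W$ as the scalars
\[
\frac{u+t+N}{u+t+N-1}
\quad\text{and}\quad
\frac{(u+t+N)\,(u-t-1)}{(u+t+N-1)\,(u-t)}\,.
\]
The series $Z(u)$ acts as $(u+t+1)(u+t-1)/(u+t)^2$. Hence each side of
\eqref{liou} acts as
\[
\frac{(u+t+N+1)\,(u-t-1)}{(u+t+N)\,(u-t)}\,.
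\]
This proves \eqref{liou}. Its coefficient at $u^{-1}$ gives $Z^{(1)}=0$.
Then its coefficient at $u^{-r-1}$ expresses $rB^{(r)}$ through the
coefficients of $Z(u)$ and the elements $B^{(s)}$ with $s<r$.
\end{proof}

Thus all $B^{(r)}$ are central in $\XpN$. This is \cite[Theorem 3]{N4},
which we have not used.

%==============================================================================
\sect\label{s10}

Let us describe the centres. Write $\log Z(u)=z_2u^{-2}+z_3u^{-3}+\ldots$\,.

\begin{theorem}\label{T3}
The centre of $\XpN$ is freely generated by $Z^{(2)},Z^{(3)},Z^{(4)},\ldots$\,.
The centre of $\YtN$ is freely generated by $B^{(2)},B^{(4)},\ldots$ and
also by $Z^{(3)},Z^{(5)},\ldots$\,.
\end{theorem}

\begin{proof}
First consider $\YtN$. By Lemma \ref{L2} with $\fa=\fb=\glN$ the centre of
$\Ue(\g)$ is the polynomial algebra in $I\,t,I\,t^3,\ldots$\,. Any central
elements of $\YtN$ whose symbols are non-zero multiples of these variables,
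one for each, are algebraically independent. They generate the centre by
induction on the degree, as in the proof of Proposition \ref{P3}.
We have $\sigma_r(B)=(1+(-1)^r)\,\sigma_r(A)$. For even $r$ this equals
$-2I\,t^{r-1}$ by \eqref{trace}. So $B^{(2)},B^{(4)},\ldots$ are free generators.

Write $\log B(u)=\sum b_ru^{-r}$. By \eqref{zz} and \eqref{liou} we have
in $\YtN$
\[
\log Z(u+N)+\log Z(u)=\log B(u+1)-\log B(u).
\]
The coefficient at $u^{-r-1}$ on the left is $2z_{r+1}$ plus a linear
combination of the $z_s$ with $s\le r$. On the right it is $-rb_r$ plus a
linear combination of the $b_s$ with $s<r$. By induction on $r$, the element
$z_{r+1}$ has degree at most $r-1$, and its class in that degree is
$-r\sigma_r(B)/2$. So
\begin{equation}\label{zsym}
\text{for even $r$ the symbol of $z_{r+1}$ is $r\,I\,t^{r-1}$.}
\end{equation}
Hence $z_3,z_5,\ldots$ freely generate the centre of $\YtN$, where
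$z_2=z_4=\ldots=0$ by \eqref{zz}.

The isomorphism of Proposition \ref{P1} maps $\log Z(u)$ to
$\log Z(u)+2\log k(u)$. So it maps $z_3,z_5,\ldots$ to the elements of $\YtN$
with the same names, and it maps $z_2,z_4,\ldots$ to free generators of $\Lambda$.
Therefore $z_2,z_3,z_4,\ldots$ freely generate the centre of $\XpN$. It remains
to note that $Z^{(r)}-z_r$ is a polynomial in the $z_s$ with $s<r$.
\end{proof}

By \cite[Proposition 5]{N4} the square of the antipode of $\XpN$ multiplies
$T(u)$ by $Z(-u)/Z(u)$. On $\YtN$ this factor is $Z(u)^{-2}$, so its
coefficients generate the centre. The queer Yangian behaves in the same way,
see \cite[Proposition 3.2 and Theorem 3.4]{N3}.

%==============================================================================
\sect\label{s11}

By Theorem \ref{T3} the characters of the centre of $\XpN$ correspond to the
series $\zeta(u)$ in $1+u^{-2}\,\CC[[u^{-1}]]$. Let $\mathrm{Y}_\zeta$ be the
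quotient of $\XpN$ by the relation $Z(u)=\zeta(u)$. For $\zeta(u)=1$ this is
$\YpN$. Let $\h$ be the quotient of $\g$ by the span of $I\,t,I\,t^3,\ldots$\,.
Let $\JC^\circ$ be obtained from $\JC$ by removing the triples $(1,1,r)$ with
even $r$.

\begin{theorem}\label{T4}
The ordered monomials in the elements $T_{ij}^{(r)}$ with
$(i,j,r)\in\JC^\circ$ form a basis of $\XpN$ over its centre, and a basis of
each $\mathrm{Y}_\zeta$ over $\CC$. The algebra $\gr\mathrm{Y}_\zeta$ is
isomorphic to $\Ue(\h)$, and the centre of $\mathrm{Y}_\zeta$ is $\CC$.
In $\YpN$ we have $B(u)=1$.
\end{theorem}

\begin{proof}
For even $r$ the elements $z_r$ and $z_{r+1}$ of $\XpN$ have the symbols
$2k^{(r)}$ and $rI\,t^{r-1}$, by Theorem \ref{T1} and by \eqref{zsym}.
Due to \eqref{trace} these symbols, together with those of the $T_{ij}^{(r)}$
for $(i,j,r)\in\JC^\circ$, form a basis of $\g\oplus\fk$. So the products of
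our ordered monomials by monomials in $z_2,z_3,\ldots$ form a basis of $\XpN$.
Moreover, each term of the filtration is spanned by the basis vectors it
contains. This proves the first statement. It also shows that the symbols of
our ordered monomials form a basis of $\gr\mathrm{Y}_\zeta$, and that these
monomials keep their degrees in $\mathrm{Y}_\zeta$.

The elements $z_2,z_3,\ldots$ have positive degrees in $\XpN$ but become
scalars in $\mathrm{Y}_\zeta$. So the surjection
$\gr\XpN\to\gr\mathrm{Y}_\zeta$ kills their symbols and factors through
$\Ue(\h)$. The resulting map takes a Poincar\'e--Birkhoff--Witt basis of
$\Ue(\h)$ to a basis, so it is an isomorphism.

We have $\h=\fa\tw$ where $\fa=\glN/\CC I$. The centre of $\fa$ is zero.
Indeed, let $x\in\glN$ be homogeneous and $[\,x,\glN]\subset\CC I$. If $x$ is
odd, then $[E,x]$ is odd and hence zero, so that $x=0$. If $x$ is even, then
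for the same reason it commutes with all odd matrices. These generate
$\End V$, so that $x\in\CC I$. By Lemma \ref{L2} the centre of $\Ue(\h)$ is
$\CC$. So a non-zero central element of $\mathrm{Y}_\zeta$ has a scalar symbol,
and is itself a scalar.

Finally, in $\YpN$ the identity \eqref{liou} reads $B(u+1)=B(u)$.
This forces $B(u)=1$.
\end{proof}

Let us compare this with \cite{N4}. The homomorphism $\Ue(\g)\to\gr\YpN$ of
\cite[Theorem 2]{N4} has a non-zero kernel, generated by
$I\,t,I\,t^3,\ldots$\,. The elements $B^{(2)},B^{(4)},\ldots$ of
\cite[Corollary 4]{N4} vanish in $\YpN$. They do not vanish in $\YN$, so the
homomorphism $\YN\to\YpN$ of \cite[Corollary 3]{N4} is not injective.
With $\YtN$ in place of $\YpN$ these three statements hold by
Theorem \ref{T1}, Theorem \ref{T3} and Corollary \ref{C1} respectively.
The embedding $\Ue(\pN)\to\YpN$ of \cite[Corollary 2]{N4} is unaffected,
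since the degree $0$ part of $\h$ is still $\pN$.

%==============================================================================
\sect\label{s12}

Since Theorem \ref{T4} contradicts published statements, we verify the
simplest instance of the contradiction straight from the defining relations.
Let $N=1$. Write $a(u),b(u),c(u),d(u)$ for
$T_{11}(u),T_{1,-1}(u),T_{-1,1}(u),T_{-1,-1}(u)$. Let $a_r,b_r,c_r,d_r$ be
their coefficients at $u^{-r}$. This notation is used in the present section only.
The relations \eqref{zij} with $i=j$ are
\begin{equation}\label{two}
Z(u)=d(u)\,a(-u)+b(u)\,c(-u)=a(u)\,d(-u)-c(u)\,b(-u).
\end{equation}
Their coefficients at $u^{-1}$ give $d_1=a_1$. Similarly, \eqref{zij} with
$i=1$ and $j=-1$ gives $b_1=0$. For $N=1$ we have
$\Omega_0=E\ot I-2\,E_{1,-1}\ot E_{-1,1}$. So \eqref{comm} with $s=1$ shows
that $a_1$ commutes with $a(u)$ and $d(u)$, and that
\[
b(u)\,c_1+c_1\,b(u)=2\,(a(u)-d(u)).
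\]
By \eqref{two} we have $Z(u)-Z(-u)=[\,d(u),a(-u)\,]+[\,b(u),c(-u)\,]$.
The coefficient at $u^{-3}$ here gives
$2Z^{(3)}=-[\,b_2,c_1]=2\,(d_2-a_2)$. Also $Z^{(2)}=a_2+d_2-a_1^2$ by
\eqref{two}. Since $B(u)=a(u)a(-u)$, we obtain
\[
B^{(2)}=2a_2-a_1^2=Z^{(2)}-Z^{(3)},
\]
in agreement with \eqref{liou}. Thus $2a_2=a_1^2$ in
$\mathrm{Y}(\mathfrak{p}_1)$. So the class of $a_2$ in the degree $1$ component
of $\gr\mathrm{Y}(\mathfrak{p}_1)$ is zero, whereas $y_{11}^{(2)}=-I\,t$ is not.

%==============================================================================
\sect\label{s13}

We now turn to representations. We do not distinguish between modules which
are isomorphic after a change of parity. Recall Drinfeld's theorem \cite{D}
in the form given in \cite[Sections 3.2 and 3.4]{M1}. Every irreducible
finite-dimensional $\YN$-module $M$ contains a non-zero vector $\xi$, unique up to
a factor, such that
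\[
T_{ij}(u)\,\xi=0\quad\text{for}\quad0<i<j,
\qquad
T_{ii}(u)\,\xi=\lambda_i(u)\,\xi\quad\text{for}\quad i>0.
\]
The sequence $\lambda=(\lambda_1(u),\ldots,\lambda_N(u))$ of normalized series
determines $M$. A sequence occurs if and only if there are monic polynomials
$P_1(u),\ldots,P_{N-1}(u)$, necessarily unique, such that
\begin{equation}\label{drin}
\frac{\lambda_k(u)}{\lambda_{k+1}(u)}=\frac{P_k(u+1)}{P_k(u)}
\quad\text{for}\quad k=1,\ldots,N-1.
\end{equation}
They are called the \emph{Drinfeld polynomials}. By \eqref{A} the series $A(u)$
and $B(u)$ act on $M$ as
\[
\alpha(u)=\lambda_1(u+N-1)\,\lambda_2(u+N-2)\ldots\lambda_N(u)
\quad\text{and}\quad
\beta(u)=\alpha(u)\,\alpha(1-N-u).
\]

We will induce from $M$, as Kac \cite{K} did for Lie superalgebras.
Let $\chi(u)$ be a normalized complex series with $\chi(-u)=\chi(u)$.
By Proposition \ref{P2} we can make $M$ a purely even $\X_0$-module, on which
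$\J$ acts as zero and $K(u)$ acts as $\chi(u)$. Extend the action to
$\X_{\ge0}=\bigoplus_{m\ge0}\X_m$ by letting all elements of positive height
act as zero. The module
\begin{equation}\label{ind}
\XpN\ot_{\X_{\ge0}}M
\end{equation}
is graded by height. Its components of positive height vanish, and that of
height $0$ is $(\X_0/\J)\ot_{\X_0}M=M$. The element $H=A^{(1)}$ acts on $M$ as
a scalar. So the components are the eigenspaces of $H$, and every submodule
is graded. A proper submodule meets $M$ trivially. Hence \eqref{ind} has a unique
irreducible quotient $L$. We identify $M$ with the component of height $0$ of $L$.

The series $Z(u)$ acts on $M$, and hence on $L$, as a complex series $\zeta(u)$.
We have $\zeta(u)\zeta(-u)=\chi(u)^4$, and by Theorem \ref{T2}
\begin{equation}\label{cons}
\beta(u+1)\,\zeta(-u)=\beta(u)\,\zeta(u+N).
\end{equation}
Conversely, every normalized solution $\zeta(u)$ of \eqref{cons} arises from
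exactly one $\chi(u)$. Indeed, we have to put
$\chi(u)=(\zeta(u)\zeta(-u))^{1/4}$. Then both $\zeta(u)$ and the eigenvalue of
$Z(u)$ on $L$ solve the equation
\[
x(u)\,x(u+N)=\chi(u)^4\,\beta(u+1)/\beta(u).
\]
This equation determines the coefficients of a normalized series $x(u)$ one
after another, so the two solutions coincide. We may therefore denote $L$ by
$L(\lambda,\zeta)$. This module is defined for all pairs satisfying
\eqref{drin} and \eqref{cons}. Its twist by $c(u)$ corresponds to the series
$c(u)\lambda_i(u)$ and $c(u)c(-u)\zeta(u)$.

\begin{proposition}\label{P4}
Every irreducible finite-dimensional $\XpN$-module is isomorphic to
$L(\lambda,\zeta)$ for exactly one pair satisfying \eqref{drin} and \eqref{cons}.
\end{proposition}

\begin{proof}
Take an eigenvalue of $H$ on the given module with the largest real part.
Its eigenspace is annihilated by all elements of positive height, so it is a
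module over $\X_0/\J$. As $\X_0$ is even, this eigenspace contains an
irreducible submodule $M$ of a single parity, which we may assume to be even.
The series $K(u)$ acts on $M$ as a scalar series. So by Proposition \ref{P2}
the module $M$ is irreducible over $\YN$. The given module is then a quotient
of \eqref{ind}. The pair is unique, because in $L(\lambda,\zeta)$ the subspace
$M$ is the whole eigenspace of $H$ for the eigenvalue with the largest real part.
\end{proof}

%==============================================================================
\sect\label{s14}

It remains to decide which of the modules $L(\lambda,\zeta)$ are
finite-dimensional. We will use two lemmas. For irreducible $\YN$-modules
the first one is well known.

\begin{lemma}\label{L3}
Let $L$ be a finite-dimensional module over $\XpN$ or over $\YN$, generated by
a vector $\xi$ with $T_{11}(u)\,\xi=\xi$. Then the matrix entries of all
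$T_{ij}(u)$ on $L$ are rational.
\end{lemma}

\begin{proof}
We give the proof for $\XpN$. For $\YN$ omit $Q$ and the negative indices.
Choose a $\CC(u)$-linear operator $\varphi$ on the field $\CC((u^{-1}))$ whose
kernel is $\CC(u)$. Define a linear map on the algebraic tensor product
\[
\Phi:\CC((u^{-1}))\ot\CC((v^{-1}))\to\CC((u^{-1})):\
f(u)\,g(v)\mapsto\varphi(f(u))\,g(u).
\]
Then $\Phi(ux)=\Phi(vx)=u\,\Phi(x)$. Since $L$ is finite-dimensional, the matrix
entries of $T_1(u)T_2(v)$ and $T_2(v)T_1(u)$ on $V\ot V\ot L$ lie in the domain
of $\Phi$. Let $S(u)=\sum E_{ij}\ot S_{ij}(u)$ be obtained by applying
$\varphi$ to the matrix entries of $T(u)$ on $V\ot L$.

Multiply \eqref{rtt} by $u^2-v^2$ and apply $\Phi$. The terms with the factor
$u-v$ disappear, and we are left with $P\,S_1(u)T_2(u)=T_2(u)S_1(u)\,P$.
Equivalently, $S_1(u)T_2(u)=T_1(u)S_2(u)$. The coefficient at
$E_{ij}\ot E_{11}$ gives
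\[
S_{ij}(u)\,T_{11}(u)=T_{ij}(u)\,S_{11}(u).
\]
But $S_{11}(u)\,\xi=\varphi(1)\,\xi=0$. Hence $S_{ij}(u)\,\xi=0$, which means
that $T_{ij}(u)\,\xi$ is rational.

Let $L'$ be the subspace of all $\xi'\in L$ such that every $T_{ij}(u)\,\xi'$ is
rational. The relation \eqref{comm} shows by induction on $s$ that all
$T_{kl}^{(s)}$ preserve $L'$. As $\xi\in L'$, we get $L'=L$.
\end{proof}

The second lemma adapts a device familiar for the Yangians of type $A$:
a polynomial highest weight makes all but finitely many generators vanish,
cf.\ \cite[Section 3.3]{M1} and \cite{Z}.

\begin{lemma}\label{L4}
Let $L=L(\lambda,\zeta)$ and $p\ge0$. Suppose that $T_{ij}^{(r)}M=0$ whenever
$r>p$ and the indices $i,j$ have the same sign. Then $T_{ij}^{(r)}L=0$ for
$r>p$ and all $i,j$. Moreover
\[
\dim L\le2^{\,pN^2}\dim M.
\]
\end{lemma}

\begin{proof}
Let $\mathrm{pr}:L\to M$ be the projection along the components of negative
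height. Define the weight of a monomial in the generators as the sum of their
upper indices. We claim that
\[
\mathrm{pr}\,\bigl(x\,T_{ij}^{(r)}x'M\bigr)=0
\]
for $r>p$, all $i,j$ and all monomials $x,x'$. Use induction on the sum of the
weights of $x$ and $x'$. Let us interchange $T_{ij}^{(r)}$ with an adjacent
factor. By \eqref{shape} this produces a sign, and extra terms of the same form
in which $r$ has not decreased but the sum of the weights has. The extra terms
contribute zero. So we may move $T_{ij}^{(r)}$ to either end of the product.
If its height is $0$ or $1$, move it to the right, where it annihilates $M$.
If its height is $-1$, move it to the left and use
$\mathrm{pr}\,(T_{ij}^{(r)}L)=0$. This proves the claim.

Thus for $r>p$ the submodule generated by $T_{ij}^{(r)}L$ lies in the kernel of
$\mathrm{pr}$. It is zero because $L$ is irreducible. Now order the generators
in Corollary \ref{C1} so that their heights do not decrease. Then $L$ is spanned
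by the images of $M$ under the ordered monomials in the generators of height
$-1$ with $r\le p$. These generators are odd, and there are at most $pN^2$ of them.
\end{proof}

%==============================================================================
\sect\label{s15}

Together with Proposition \ref{P4}, the next theorem classifies the
irreducible finite-dimensional representations of $\XpN$.

\begin{theorem}\label{T5}
Let $\lambda$ and $\zeta$ satisfy \eqref{drin} and \eqref{cons}. The module
$L(\lambda,\zeta)$ is finite-dimensional if and only if the series
\[
\frac{\zeta(u)}{\lambda_1(u)\,\lambda_1(-u)}
\]
is rational.
\end{theorem}

\begin{proof}
Twisting changes neither the dimension nor the displayed series. So we may
assume that $\lambda_1(u)=1$. If the module is finite-dimensional, then all
$T_{ij}(u)$ are rational on it by Lemma \ref{L3}. Hence $\zeta(u)$ is rational
by \eqref{zij}.

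Conversely, let $\zeta(u)$ be rational. By Lemma \ref{L3} for $\YN$, the series
$T_{ij}(u)$ with $i,j>0$ are rational on $M$. Apply to $M$ the relation
\eqref{zij} with the indices $-i,-j$ where $i,j>0$. The summands with $k>0$
vanish, since their right factors have height $1$. We get the equalities of
operators on $M$
\[
\sum_{k>0}T_{ki}(u)\,T_{-k,-j}(-u)=\delta_{ij}\,\zeta(u).
\]
The matrix with the $ik$ entry $T_{ki}(u)$ is a rational function with values in
$\End(\CC^N\ot M)$, equal to $1$ at infinity. Its inverse is rational too.
Hence all $T_{-k,-j}(u)$ with $k,j>0$ are rational on $M$.

Let $q(u)$ be a monic common denominator of the matrix entries on $M$ of all
$T_{ij}(u)$ with $i,j$ of the same sign. Let $p$ be its degree. After the twist
by $u^{-p}q(u)$ these entries become polynomials in $u^{-1}$ of degree at
most $p$. By Lemma \ref{L4} the module is finite-dimensional.
\end{proof}

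Call two modules \emph{similar} if one is a twist of the other. If both are
modules over $\YtN$ or over $\YpN$, then by \eqref{scale} the twist is by a
series with $c(u)c(-u)=1$.

\begin{corollary}\label{C2}
The similarity classes of irreducible finite-dimensional $\XpN$-modules
correspond bijectively to the sequences $(P_1(u),\ldots,P_{N-1}(u),f(u))$,
where the $P_k(u)$ are arbitrary monic polynomials and $f(u)$ is an arbitrary
rational function such that
\[
f(u)=f(-N-u)\quad\text{and}\quad f(\infty)=1.
\]
The same is true for $\YtN$.
\end{corollary}

\begin{proof}
Each class has exactly one member with $\lambda_N(u)=1$. For it all the series
$\lambda_i(u)$ are rational and are determined by the Drinfeld polynomials. Put
\[
f(u)=\zeta(u+N)\,\alpha(u)/\alpha(u+1).
\]
The equation \eqref{cons} says precisely that $f(-N-u)=f(u)$. The condition of
Theorem \ref{T5} says that $f(u)$ is rational. This gives the first statement.
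The twist of $L(\lambda,\zeta)$ by $(\zeta(u)\zeta(-u))^{-1/4}$ is a module
over $\YtN$, so every class contains such a module.
\end{proof}

%==============================================================================
\sect\label{s16}

For the Yangian $\YpN$ the answer is of a different kind. Given monic
polynomials $P_1(u),\ldots,P_{N-1}(u)$, let $(k,x)$ run through the pairs where
$1\le k<N$ and $x$ is a root of $P_k(u)$, repeated according to its multiplicity.
Form two multisets of complex numbers,
\begin{equation}\label{multi}
\bigsqcup_{(k,x)}\{\,x,\ 1-x\,\}
\qquad\text{and}\qquad
\bigsqcup_{(k,x)}\{\,x+k,\ 1-x-k\,\}.
\end{equation}

\begin{theorem}\label{T6}
An irreducible finite-dimensional $\YpN$-module is determined up to similarity
by its Drinfeld polynomials. A sequence of monic polynomials
$P_1(u),\ldots,P_{N-1}(u)$ occurs if and only if the two multisets
\eqref{multi} coincide modulo $N\ZZ$.
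\end{theorem}

\begin{proof}
The modules in question are the finite-dimensional $L(\lambda,\zeta)$ with
$\zeta(u)=1$. For them \eqref{cons} means that $\beta(u)=1$. Fix the Drinfeld
polynomials, so that $\lambda$ is determined by $\lambda_N(u)$. Let
$\alpha_0(u)$ and $\beta_0(u)$ be the series $\alpha(u)$ and $\beta(u)$ for
$\lambda_N(u)=1$. By \eqref{drin}
\[
\alpha_0(u)=\prod_{k=1}^{N-1}\frac{P_k(u+N)}{P_k(u+N-k)}\,,
\qquad
\beta_0(u)=\prod_{(k,x)}\frac{(u+N-x)\,(u+x-1)}{(u+N-k-x)\,(u+x+k-1)}\,.
\]
For a general $\lambda_N(u)$ put $\gamma(u)=\lambda_N(u)\lambda_N(-u)$. By
\eqref{scale} the condition $\beta(u)=1$ becomes
\begin{equation}\label{gam}
\gamma(u)\,\gamma(u+1)\ldots\gamma(u+N-1)\,\beta_0(u)=1.
\end{equation}
This equation has a unique normalized solution $\gamma(u)$. As
$\beta_0(1-N-u)=\beta_0(u)$, the series $\gamma(-u)$ is a solution as well,
so that $\gamma(-u)=\gamma(u)$. Hence a suitable $\lambda_N(u)$ exists, for
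instance $\gamma(u)^{1/2}$. It is unique up to a factor $c(u)$ with
$c(u)c(-u)=1$. This proves the first statement. Since
$\lambda_1(u)/\lambda_N(u)$ is rational, by Theorem \ref{T5} the polynomials
occur if and only if $\gamma(u)$ is rational.

For $a\in\CC/N\ZZ$ let $D(a)$ be the number of zeros minus the number of poles
of $\beta_0(u)$ in the class $a$. The multisets \eqref{multi} coincide modulo
$N\ZZ$ exactly when $D=0$. Suppose that $\gamma(u)$ is rational. By \eqref{gam}
we have $\beta_0(u)/\beta_0(u+1)=\gamma(u+N)/\gamma(u)$, and therefore
$D(a+1)=D(a)$. On the other hand, the formula for $\beta_0(u)$ pairs its zeros
with its poles so that the differences are integers. Hence
$D(a)+D(a+1)+\ldots+D(a+N-1)=0$. So $D=0$.

Conversely, let $D=0$. Then the zeros of $\beta_0(u)$ can be paired with its
poles so that the differences lie in $N\ZZ$. Hence
$\beta_0(u)=\delta(u)/\delta(u+N)$ for some rational function $\delta(u)$.
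The rational function $\delta(u+1)/\delta(u)$ is then the normalized solution
of \eqref{gam}.
\end{proof}

For $N=1$ there are no polynomials. So every irreducible finite-dimensional
representation of $\mathrm{Y}(\mathfrak{p}_1)$ is a twist of the counit, and
has dimension one. Now let $N\ge2$ and $P_k(u)=1$ for all $k>1$. By
Theorem \ref{T6} the polynomial $P_1(u)=u-x$ occurs for $\YpN$ if and only if
$2x\in N\ZZ$, whereas $P_1(u)=u^2-x^2$ occurs for every $x\in\CC$. The last
fact agrees with \cite[Section 11]{N4}, where the tensor product of two vector
representations with opposite spectral parameters is shown to descend to
$\YpN$ after a twist.

%==============================================================================
\end{document}
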